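\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\newcommand{\BF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\hp}{\hat\pi}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}
\newtheorem*{definit}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{The smallest covers inducing injections of\\ mapping class groups}
\author{Claude}
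\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For all sufficiently large $g$ we determine the least degree of a non-trivial cover of the closed surface of genus $g$ to which the mapping class group lifts, a problem posed by Aramayona, Leininger and Souto. If $p$ is the smallest prime not dividing $2g-2$, this degree is $p^{2g}$ when $p<60$, and an explicit number asymptotic to $60^{2g}/720$ otherwise. For every $g\ge2$ we obtain an injection into the mapping class group of a larger closed surface whose genus is only exponential in $g$. The lower bound comes from a structure theorem for subgroups of exponentially bounded index.
\end{abstract}

\section{Introduction}

Write $\Sigma_g$ for the closed orientable surface of genus $g\ge2$ and $\Mod(\Sigma_g)$ for its extended mapping class group. We call a finite, connected, unbranched cover $\tilde\Sigma\to\Sigma_g$ \emph{liftable} if there is a homomorphism
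\[\phi:\Mod(\Sigma_g)\to\Mod(\tilde\Sigma)\]
such that each $\phi([f])$ is represented by a lift of $f$. Such a homomorphism is always injective. Let $d(g)$ be the least degree, other than $1$, of a liftable cover of $\Sigma_g$.

Aramayona--Leininger--Souto \cite{ALS} proved that non-trivial liftable covers exist, and so found the first injections between mapping class groups of distinct closed surfaces. Their bound on the degree is doubly exponential in $g$, and they asked for the minimal one \cite[Question 1]{ALS}. Restrictions on arbitrary homomorphisms were later obtained by Aramayona--Souto \cite{AS}, Chen--Lanier \cite{CL} and De Pool \cite{DP}. The strongest is De Pool's: if $g\ge4$ and $g\ne g'\le6\cdot2^{g-4}$, every homomorphism between the orientation-preserving mapping class groups of $\Sigma_g$ and $\Sigma_{g'}$ is trivial.

Abelian covers already improve on the original construction. Let $p(g)$ be the smallest prime which does not divide $2g-2$. It is implicit in the work of Earle \cite{Earle} and Morita \cite{Morita}, see also Chen--Tshishiku \cite{CT}, that the mod $p(g)$ homology cover is liftable, so that $d(g)\le p(g)^{2g}$. The analogue for $\Out(F_n)$ is due to Bogopol'skii--Puga \cite{BP} and Bridson--Vogtmann \cite{BV}. Since $p(g)$ is unbounded, this is not an exponential bound. Our main result says when homology covers are optimal, and what replaces them when they are not.

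\begin{theorem}\label{main}
For every $g\ge2$ we have $d(g)\le\min\{p(g),60\}^{2g}$. For all sufficiently large $g$, with $s=2g-1$,
\[
d(g)=\begin{cases}
p(g)^{2g}&\text{if }p(g)<60,\\[2pt]
\frac1{12}\left(60^s-2\cdot30^s+2\cdot15^s-12^s-4\cdot6^s+2\cdot3^s\right)&\text{if }p(g)>60.
\end{cases}
\]
\end{theorem}

For instance, $d(g)=9^g$ for large $g\not\equiv1\pmod3$. In the second case the optimal cover is a component of the space of $A_5$-covers of $\Sigma_g$ branched over one moving point. The orientation-preserving mapping class group is perfect for $g\ge3$, so De Pool's theorem also applies to injections of extended groups. We thus find the order of growth of the smallest possible target, whether or not the injection comes from a cover.

\begin{corollary}\label{genus}
For $g\ge4$, the least $h(g)>g$ such that $\Mod(\Sigma_g)$ injects into $\Mod(\Sigma_{h(g)})$ satisfies
\[6\cdot2^{g-4}<h(g)\le60^{2g}(g-1)+1.\]
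In particular, $\log h(g)$ is comparable to $g$.
\end{corollary}

To bound $d(g)$ from below we need to understand subgroups of exponential index. Let $S=S_g$ be the compact oriented surface of genus $g$ with one boundary component, $\Gamma(S)$ its mapping class group relative to the boundary, and $\hp(S)$ the fundamental group of its unit tangent bundle. Berrick--Gebhardt--Paris \cite{BGP} classified the subgroups of $\Gamma(S)$ of index at most $2^{g-1}(2^g+1)$. Our second theorem applies to any exponential bound. To a normal subgroup $N\lhd\hp(S)$ of small index we attach a subgroup $E(N)<\Gamma(S)$, modelled on the elementary congruence subgroups of linear groups.

\begin{theorem}\label{structure}
For every $K>1$ there is $D$ such that the following holds for all sufficiently large $g$. If $\Lambda<\Gamma(S)$ has index at most $K^g$, then there is $N\lhd\hp(S)$ of index at most $D$ with
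\[E(N)\subset\Lambda\subset\Stab(N).\]
If $\Lambda$ is a proper subgroup, then so is $N$.
\end{theorem}

The idea is that an exponential bound leaves only a bounded amount of entropy for each handle of $S$. This forces the existence of a handle whose feet can be pushed around the surface with bounded orbits in $\Gamma(S)/\Lambda$. These orbits define $N$.

\bigskip

The paper is organized as follows. Section \ref{sec:covers} translates liftable covers into subgroups, and Section \ref{sec:push} introduces the groups $E(N)$. In Section \ref{sec:examples} we construct the covers which give the upper bounds. Theorem \ref{structure} is proved in Section \ref{sec:index}, and the proof of Theorem \ref{main} is completed in Section \ref{sec:minimal}.

\section{Covers and subgroups}\label{sec:covers}

We refer to \cite{FM} for standard facts on mapping class groups. Put $\pi=\pi_1(\Sigma_g)$, identify $\Mod(\Sigma_g)$ with $\Out(\pi)$, and regard $\pi$ as the group of inner automorphisms. The following is an algebraic form of the criterion in \cite[Section 2]{ALS}.

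\begin{lemma}\label{criterion}
The cover associated to a finite index subgroup $\tilde\pi<\pi$ is liftable if and only if there is $\Lambda<\Aut(\pi)$ with $\Lambda\pi=\Aut(\pi)$ and $\Lambda\cap\pi=\tilde\pi$. Hence the degrees of liftable covers are the cardinalities of the finite $\Aut(\pi)$-sets on which $\pi$ is transitive.
\end{lemma}

\begin{proof}
Roots in $\pi$ are unique, so an automorphism is determined by its restriction to $\tilde\pi$. In particular, it restricts to an inner automorphism of $\tilde\pi$ only if it belongs to $\tilde\pi$. Given $\Lambda$, restriction therefore defines an injection $\phi:\Out(\pi)=\Lambda/\tilde\pi\to\Out(\tilde\pi)$ by lifts. Given $\phi$, take for $\Lambda$ the group of automorphisms $\alpha$ which preserve $\tilde\pi$ and whose restriction represents $\phi([\alpha])$.
\end{proof}

Think of $S$ as $\Sigma_g$ minus a disc around the base point. Then $\Gamma(S)$ maps onto the orientation-preserving subgroup of $\Aut(\pi)$. Let $\Pi\lhd\Gamma(S)$ be the preimage of $\pi$. It is generated by the boundary twist and the products of Dehn twists $T_cT_{c'}^{-1}$, where $c,c'$ are non-separating and bound a pair of pants with $\partial S$. Since $\Aut(\pi)$ is also the group of isotopy classes of all diffeomorphisms of $S$, it acts on the set of normal subgroups of $\hp(S)$. Our covers will come from orbits of this action.

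\section{Pushing holes}\label{sec:push}

Fix a base point on $\partial S$. A \emph{system} is a tuple of simple based loops which meet only at the base point and are independent in homology. The ends of the loops are ordered from left to right, and this order is the \emph{pattern} of the system. By the change of coordinates principle, systems with the same pattern lie in the same $\Gamma(S)$-orbit, and every pattern with at most $g$ loops occurs.

Unless stated otherwise, the initial end of a loop is its left one. A pair $(a,b)$ is \emph{linked} if its ends occur in the order $a,b,a,b$. A system $(a_1,b_1,\dots,a_n,b_n)$ of $n$ linked pairs lying side by side is \emph{standard of genus $n$}. A product of loops lying side by side, taken from left to right, is simple, and in a standard system
\begin{equation}\label{linked}
(a_i\cdots a_k,\ b_k\cdots b_j)\text{ is a linked pair whenever }i\le k\le j.
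\end{equation}

A \emph{piece} is a subsurface $V$ cut off by a properly embedded arc, and $V^c$ denotes the complementary piece. A standard system \emph{spans} a piece, namely its regular neighbourhood. We allow pieces to slide along $\partial S$. This does not change the subgroup $\Gamma(V)<\Gamma(S)$, and changes $\hp(V)<\hp(S)$ only by conjugation. We write $\zeta$ for the central element of $\hp(S)$ given by the fibre.

Let $W\subset S$ be a subsurface, $I\subset\partial W$ an arc, and $c$ a non-separating simple loop based on $I$ and otherwise disjoint from $W$. Thickening $I\cup c$ gives an annulus $A_c$ such that $W\cup A_c$ is a copy of $W$ with a hole. Pushing the hole identifies $\hp(W)$ with the kernel of the capping map $\Gamma(W\cup A_c)\to\Gamma(W)$; see \cite[Section 4.2]{FM}. Pushing along inverse loops, we obtain a homomorphism
\[P_c:\hp(W)\to\Gamma(S),\qquad P_c(\zeta)=T_c^{\pm1}.\]
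Let $\hat c\in\hp(A_c)$ be the lift of $c$ which becomes trivial when the hole is capped. Capping gives a retraction $\hp(W\cup A_c)\to\hp(W)$ whose kernel is generated by the $\hp(W)$-conjugates of $\hat c$. For loops $c_1,\dots,c_k$ side by side, the lift of $c_1\cdots c_k$ is $\hat c_1\cdots\hat c_k$, as one sees by capping all the holes.

\begin{definit}
A \emph{handle} $h=(a,b)$ is a piece of genus one together with a linked pair based on its cutting arc. Given $N\lhd\hp(S)$, the handle is \emph{$N$-null} if $\hat a,\hat b\in N$. In this case we put
\[E_h(N)=\big\langle P_a(\gamma),P_b(\gamma)\ \big|\ \gamma\in N\cap\hp(h^c)\big\rangle.\]
\end{definit}

A linked pair based on $\partial S$ gives a handle, after sliding the base point onto the cutting arc of the piece it spans. Killing $\hat a$ and $\hat b$ defines a retraction $r_h:\hp(S)\to\hp(h^c)$, and if $h$ is $N$-null then $N\cap\hp(h^c)=r_h(N)$.

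We will use the following description of a push. Suppose that a homomorphism $\rho$ defined on $\hp(S)$ kills $\hat a$. On $\hp(h^c\cup A_a)$ it factors through capping, and $b$ passes once through the hole. Thus, for $\gamma\in\hp(h^c)$,
\begin{equation}\label{effect}
P_a(\gamma)\text{ fixes }\rho\text{ on }\hp(h^c\cup A_a)\text{ and multiplies }\rho(\hat b)\text{ by }\rho(\gamma)^{\pm1}.
\end{equation}
The same holds with $a$ and $b$ exchanged. In particular, $E_h(N)\subset\Stab(N)$.

The next lemma is a framed version of a pigeonhole argument of Dunfield--Thurston \cite[Section 6]{DT}.

\begin{lemma}\label{null}
Every piece of genus $D^2$ contains a list of at most $D^{2D+2}$ handles such that, for every $N\lhd\hp(S)$ of index at most $D$, one of them is $N$-null.
\end{lemma}

\begin{proof}
In a standard system of genus $D$, two of the products $\hat a_1\cdots\hat a_k$ with $0\le k\le D$ agree modulo $N$. By \eqref{linked} we obtain a linked pair $(a',b')$ with $\hat a'\in N$. Do this in $D$ consecutive blocks to get a standard system $(a'_1,b'_1,\dots,a'_D,b'_D)$. Again some $\hat b'_i\cdots\hat b'_j$ lies in $N$, and $(a'_i,b'_i\cdots b'_j)$ is null.
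\end{proof}

\begin{proposition}\label{E}
Suppose that $N\lhd\hp(S)$ has index at most $D$ and that $g\ge3D^2$. Then $E(N)=E_h(N)$ does not depend on the $N$-null handle $h$, and it is a perfect group.
\end{proposition}

\begin{proof}
Let $h=(a,b)$ and $h'=(a',b')$ be disjoint null handles. Join them along the arc of $\partial S$ which puts $h$ on the left. This gives a piece of genus two with standard system $(a,b,a',b')$; let $W$ be its complement.

For $c\in\{a,b\}$ and $c'\in\{a',b'\}$, capping one hole or the other defines a homomorphism
\[q:\ker\big(\Gamma(W\cup A_c\cup A_{c'})\to\Gamma(W)\big)\to\hp(W)\times\hp(W).\]
For $\gamma\in\hp(W)$ it sends $P_c(\gamma)$, $P_{c'}(\gamma)$ and $P_{cc'}(\gamma)$ to $(\gamma,1)$, $(1,\gamma)$ and $(\gamma,\gamma)$. Its kernel consists of the pushes of either hole along loops which die when the other hole is capped. So the image of $\ker q$ in $\Gamma(S)$ has two descriptions:
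\begin{equation}\label{J}
J_{c,c'}=\big\langle P_c(\delta\hat c'\delta^{-1})\ \big|\ \delta\in\hp(W)\big\rangle
=\big\langle P_{c'}(\delta\hat c\,\delta^{-1})\ \big|\ \delta\in\hp(W)\big\rangle.
\end{equation}
By the first, $J_{c,c'}\subset E_h(N)$. By the second, $E_{h'}(N)$ is generated by the four groups $J_{c,c'}$ and the elements $P_{c'}(\gamma)$ with $\gamma\in N\cap\hp(W)$.

With the appropriate direction of twisting, $T_b(a)=ab$ and $T_{bc'}(a)=abc'$. The element $\lambda=T_{bc'}T_b^{-1}T_{c'}^{-1}$ then belongs to $J_{b,c'}$, is supported in $W^c$, and satisfies $\lambda(a)=ac'$. Consequently
\begin{equation}\label{slide}
\lambda P_a(\gamma)\lambda^{-1}=P_{ac'}(\gamma)\in J_{a,c'}\,P_a(\gamma)P_{c'}(\gamma)\qquad\text{for }\gamma\in\hp(W).
\end{equation}
This shows that $E_{h'}(N)\subset E_h(N)$. By symmetry the two groups are equal.

Now put $m=D^2$. If a piece has genus at most $g-m$, then all the null handles in it give the same group, because its complement contains a null handle by Lemma \ref{null}. Denote this group by $E_V$ when the piece $V$ has genus $m$. Fix such a $V$. Each twist $T$ in a suitably placed Lickorish generating set is supported either in $V^c$ or in a piece of genus $m+1$ containing $V$. Hence $E_{fTV}=E_{fV}$ for all $f\in\Gamma(S)$. Since $\Gamma(S)$ is transitive on pieces of genus $m$, the first claim follows.

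For the second, choose three null handles $h''=(a'',b'')$, $h$, $h'$ side by side, and let $W''\subset W$ be their complement. By \eqref{slide}, the abelianization of $E(N)$ is generated by the elements $P_{c'}(\delta\hat c\,\delta^{-1})$ of \eqref{J}. As $\hp(W)=(N\cap\hp(W))\,\hp(W'')$, we may assume, after conjugating in $E(N)$, that $\delta\in\hp(W'')$. The construction above, applied to $h''$ and $h$, gives $\lambda\in E(N)$ supported away from $W''\cup h'$ with $\lambda(a'')=a''c$. Then
\[\lambda P_{c'}(\delta\hat a''\delta^{-1})\lambda^{-1}=P_{c'}(\delta\hat a''\delta^{-1})\,P_{c'}(\delta\hat c\,\delta^{-1}),\]
so $P_{c'}(\delta\hat c\,\delta^{-1})$ is a commutator in $E(N)$.
\end{proof}

Three consequences will be used below, whenever the genus is large enough for the groups in question to be defined.
\begin{enumerate}
\item[(E1)] We have $fE(N)f^{-1}=E(fN)$, and $E(N)\subset E(N')$ if $N\subset N'$.
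\item[(E2)] If $W$ is a piece, the subgroup $E(N\cap\hp(W))$ of $\Gamma(W)$ lies in $E(N)$.
\item[(E3)] Let $\Lambda<\Gamma(S)$ and let $h=(a,b)$ be a handle. If $P_a^{-1}(\Lambda)$ and $P_b^{-1}(\Lambda)$ have index at most $m$ in $\hp(h^c)$, then $\Lambda\supset E(N)$ for some $N$ of index at most $(m!)^2$.
\end{enumerate}
For (E2), compute both groups with a null handle in $W$. For (E3), take the preimage under $r_h$ of the intersection of the two normal cores.

\begin{proposition}\label{level}
Suppose that $N$ has index at most $D$, that $g\ge3D^4$, and that $E(N)\subset\Lambda<\Gamma(S)$. Then there is a normal subgroup $N'\supset N$ with $E(N')\subset\Lambda\subset\Stab(N')$. If $N'=\hp(S)$, then $\Lambda=\Gamma(S)$.
\end{proposition}

\begin{proof}
Take $N'\supset N$ maximal subject to $E(N')\subset\Lambda$. Let $\lambda\in\Lambda$ and $N''=\lambda N'$, and choose a handle $h$ which is null for $N'\cap N''$. Since $r_h(N'N'')=r_h(N')r_h(N'')$, we have
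\[E(N'N'')=\langle E_h(N'),E_h(N'')\rangle\subset\Lambda.\]
Maximality gives $N''=N'$. If $N'=\hp(S)$, then every handle is null, so $\Lambda$ contains $P_a(\zeta)=T_a^{\pm1}$ for every non-separating curve $a$.
\end{proof}

\section{Two families of covers}\label{sec:examples}

We first recover the homology covers. For a prime $\ell$, let $\CO_\ell$ be the set of kernels of the homomorphisms $\psi:\hp(S)\to\BF_\ell$ with $\psi(\zeta)=1$. It is an affine space over $H^1(S;\BF_\ell)$, has $\ell^{2g}$ elements, and is invariant under $\Aut(\pi)$.

\begin{lemma}\label{spin}
The group $\Pi$ acts transitively on $\CO_\ell$ if $\ell\nmid2g-2$, and trivially otherwise. The group $\Gamma(S)$ has no fixed point in $\CO_\ell$.
\end{lemma}

\begin{proof}
Write $\vec c$ for the tangent lift of an oriented curve $c$. We use two standard properties of winding numbers \cite{HJ}. The twist $T_c$ adds $\pm\psi(\vec c\,)\langle\cdot,c\rangle$ to $\psi$, and the values of $\psi$ on the oriented boundary of a subsurface add up to its Euler characteristic, up to sign. So the boundary twist acts trivially, and a generator $T_cT_{c'}^{-1}$ of $\Pi$ translates by $\pm(2g-2)\langle\cdot,c\rangle$. Finally, if three non-separating curves bound a pair of pants, then $\psi$ is non-zero on one of them, and the twist about it moves $\psi$.
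\end{proof}

The second family consists of components of the Hurwitz curves which appear in the Kodaira--Parshin construction; see for example \cite[Section 7]{LV}. What has to be shown is that the mapping class group preserves each component. We identify normal subgroups of $\pi_1(S)$ with their preimages in $\hp(S)$.

\begin{proposition}\label{hurwitz}
Let $N$ be the kernel of an epimorphism $\rho:\pi_1(S)\to A_5$ with $\rho(\partial S)\ne1$. If $g\ge3\cdot60^4$, then the orbit $\Gamma(S)N$ has more than one point and $\Pi$ is transitive on it.
\end{proposition}

\begin{proof}
Take a null handle and view $a,b$ as closed curves meeting once. Let $c$ be a band sum of $a$ with $\partial S$ along an arc missing $b$. Then $\rho(a)=\rho(b)=1$ and $\rho(c)\ne1$. So $T_a$ preserves $N$, whereas $T_c(b)\notin N$. Thus $\Pi$ does not fix $N$.

Apply Proposition \ref{level} to $\Lambda=\Pi\Stab(N)$, which contains $E(N)$. Since $\Lambda$ does not fix $N$, the group $N'$ is strictly larger than $N$. As $A_5$ is simple, $N'=\hp(S)$, and hence $\Lambda=\Gamma(S)$.
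\end{proof}

We can now prove the first claim of Theorem \ref{main}. Lemmas \ref{criterion} and \ref{spin} give $d(g)\le p(g)^{2g}$. If $p(g)>60$, then $g-1$ is divisible by all odd primes below $60$, so $g\ge3\cdot60^4$. Choose a handle $h=(a,b)$ and let $\rho$ be trivial on $\pi_1(h^c)$, with $\rho(a)=(123)$ and $\rho(b)=(345)$. These elements generate $A_5$ and do not commute, so Proposition \ref{hurwitz} applies to $N=\ker\rho$.

There is an orientation-reversing diffeomorphism which preserves $h$ and $h^c$ and sends $(a,b)$ to $(b^{-1},a^{-1})$. It changes $\rho$ by conjugation by $(15)(24)$, so it fixes $N$. Therefore $\Gamma(S)N$ is an $\Aut(\pi)$-set on which $\Pi$ is transitive. It has at most $|\Hom(\pi_1(S),A_5)|$ points, and so $d(g)\le60^{2g}$.

\bigskip

For the exact value we have to count orbits. Let $G$ be a non-trivial finite perfect group with universal central extension $\tilde G$. The \emph{invariant} of $\rho:\pi_1(S)\to G$ is the value $t\in\tilde G$ on $\partial S$ of any lift of $\rho$ to $\tilde G$. It is well defined and constant on $\Gamma(S)$-orbits. When $\rho$ factors through $\pi$, it is the image of the fundamental class in $H_2(G)=\ker(\tilde G\to G)$.

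Livingston \cite{Liv} proved that two epimorphisms from closed surface groups onto $G$ with the same class in $H_2(G)$ differ by an orientation-preserving homeomorphism after adding handles on which they are trivial. We adapt the argument of \cite[Section 6]{DT} to surfaces with boundary; compare \cite{CLP}.

\begin{lemma}\label{count}
For $g$ large in terms of $G$, the epimorphisms with invariant $t$ form a single $\Gamma(S)$-orbit. Their number $e_g(t)$ is asymptotic to $|G|^{2g}/|\tilde G|$. Their kernels form an orbit $\CO(t)$ with $e_g(t)/|\Stab_{\Aut(G)}(t)|$ points.
\end{lemma}

\begin{proof}
Write $\rho\rho'$ for the boundary connected sum of two homomorphisms, and $\sim$ for the equivalence relation generated by mapping classes and by the insertion of trivial handles. A trivial handle can be braided past the others, so the place of insertion is irrelevant.

Let $\rho,\tau$ be epimorphisms, with $\tau$ of invariant $1$. By Livingston's theorem, $\tau$ is equivalent to an epimorphism which kills all the $a_i$ of a standard system. Using \eqref{effect} and the surjectivity of $\rho$, we can make its handles trivial one at a time. Thus $\rho\tau\sim\rho\sim\tau\rho$. If now $\rho,\rho'$ have invariant $t$ and $\bar\rho$ is an epimorphism of invariant $t^{-1}$, then $\rho\sim\rho\bar\rho\rho'\sim\rho'$.

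By Lemma \ref{null}, adding a trivial handle maps the finite set of orbits of invariant $t$ in genus $g\ge|G|^2$ onto the corresponding set in genus $g+1$. These maps are eventually bijective, and we have just seen that any two orbits are eventually identified. So for large $g$ there is at most one orbit.

By the Frobenius formula in $\tilde G$, the number of all homomorphisms with invariant $t$ is
\begin{equation}\label{frobenius}
\frac{|G|^{2g}}{|\tilde G|}\sum_{\chi\in\mathrm{Irr}(\tilde G)}\frac{\chi(t)}{\chi(1)^{2g-1}}.
\end{equation}
The sum tends to $1$ because $\tilde G$ is perfect, and only $O((|G|/2)^{2g})$ homomorphisms fail to be onto. Finally, two epimorphisms of invariant $t$ have the same kernel exactly when they differ by an automorphism fixing $t$.
\end{proof}

Take $G=A_5$, so that $\tilde G=\SL_2(\BF_5)$ and $|\Aut(G)|=120$. The non-central elements of $\tilde G$ have order $3,6,5,10$ or $4$. They form five $\Aut(G)$-orbits, of sizes $20,20,24,24$ and $30$. For large $g$, the smallest $\CO(t)$ with $t$ non-central therefore has $t$ of order $3$ or $6$. The relevant character values are
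\[
\begin{array}{c|rrrrrrrrr}
\chi(1)&1&2&2&3&3&4&4&5&6\\\hline
\text{order }3&1&-1&-1&0&0&1&1&-1&0\\
\text{order }6&1&1&1&0&0&1&-1&-1&0
\end{array}
\]
In both cases $\rho(\partial S)$ is a $3$-cycle. The only proper subgroup of $A_5$ whose commutator subgroup contains this cycle is its normalizer, a symmetric group of order $6$. With $s=2g-1$, the Frobenius formula gives $2\cdot6^s-3^s$ homomorphisms to it with this boundary value. They all have invariant of order $3$, since the preimage of the normalizer in $\tilde G$ has commutator subgroup of order $3$. From \eqref{frobenius} we conclude that for $t$ of order $3$
\begin{equation}\label{A5}
|\CO(t)|=\tfrac1{12}\left(60^s-2\cdot30^s+2\cdot15^s-12^s-4\cdot6^s+2\cdot3^s\right),
\end{equation}
while order $6$ gives the larger number $\frac1{12}(60^s+2\cdot30^s-12^s)$.

Reversing orientation preserves the order of the invariant, so $\CO(t)$ is invariant under $\Aut(\pi)$. By Proposition \ref{hurwitz} and Lemma \ref{criterion}, the number \eqref{A5} is the degree of a liftable cover for all large $g$.

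\section{Subgroups of exponential index}\label{sec:index}

In this section we prove Theorem \ref{structure}. Given a point $x$ of a $\Gamma(S)$-set and a piece $W$, consider the group
\[\Lambda_x(W)=\{f\in\Gamma(W)\mid fx\in\Gamma(W^c)x\}.\]
Most of the work goes into the following local statement.

\begin{proposition}\label{local}
For every $K>1$ there is $D_0=D_0(K)$ with the following property. Let $n\ge3D_0^2$, let $g$ be large in terms of $n$ and $K$, and let $W\subset S$ be a piece of genus $n$. If $X$ is a $\Gamma(S)$-set with $|X|\le K^g$, then for at least three quarters of the points $x\in X$ there is $N\lhd\hp(W)$ of index at most $D_0$ with $E(N)\subset\Lambda_x(W)$.
\end{proposition}

We prove it by passing to a limit. Adding handles on the right, form the groups $F=\bigcup\pi_1(S_g)$ and $\Gamma_\infty=\bigcup\Gamma(S_g)$. Let $\Omega$ be the compact space of those equivalence relations $\equiv$ on finite tuples in $F$ which only relate tuples of equal length and satisfy
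\begin{equation}\label{words}
\sigma\equiv\tau\ \Longrightarrow\ w(\sigma)\equiv w(\tau)\quad\text{for every tuple of words }w.
\end{equation}
The group $\Gamma_\infty$ acts on $\Omega$. If a standard system $\tau$ spans $W$, put
\[\Lambda_\equiv(W)=\{f\in\Gamma(W)\mid f\tau\equiv\tau\}.\]
For $f,f'\in\Gamma(W)$, the tuples $f^{\pm1}\tau$ consist of words in $\tau$. So \eqref{words} shows that $f\tau\equiv f'\tau$ if and only if $f'f^{-1}\in\Lambda_\equiv(W)$. In particular, $\Lambda_\equiv(W)$ is a group.

A point $x$ of a $\Gamma(S_g)$-set $X$ defines a relation in $\Omega$, whose classes are the orbits of $\Stab(x)$. For this relation $\Lambda_\equiv(W)=\Lambda_x(W)$, since the stabilizer of $\tau$ is $\Gamma(W^c)$. Choosing $x$ uniformly gives a $\Gamma(S_g)$-invariant probability measure on $\Omega$.

Let $\mu$ be any weak limit of such measures along a sequence with $g\to\infty$ and $|X|\le K^g$. It is $\Gamma_\infty$-invariant. In the next two statements, probabilities refer to $\mu$. The first is an entropy argument of de Finetti type, and it is the only place where the bound on $|X|$ enters.

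\begin{lemma}\label{recurrence}
For every $\epsilon>0$ there is $L=L(K,\epsilon)$ with the following property. Let $(\sigma_0,\dots,\sigma_L,\tau)$ be a system in which all the $(\sigma_i,\tau)$ have the same pattern. Suppose that the $\sigma_i$ are either single loops, nested in increasing or decreasing order, or linked pairs lying side by side. Then, with probability at least $1-\epsilon$, we have $(\sigma_0,\tau)\equiv(\sigma_i,\tau)$ for some $i\ge1$.
\end{lemma}

\begin{proof}
The event is open and closed, so it suffices to work in $X$ with $g$ large. Put $j=\lfloor g/4\rfloor$ and continue the sequence in the same pattern to $\sigma_0,\dots,\sigma_{j+L}$ inside $S_g$. For uniform $x\in X$, let $Y_i$ be the $\Gamma(S_g)$-orbit of $(x,\sigma_i,\tau)$. Thus $Y_i=Y_k$ means that $(\sigma_i,\tau)\equiv(\sigma_k,\tau)$.

By change of coordinates, all increasing subsequences of $(Y_i)$ of a given length have the same law. The conditional entropies $H(Y_i\mid Y_0,\dots,Y_{i-1})$ are therefore non-increasing. Their sum is at most $\log|X|$, so
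\[H(Y_j\mid Y_0,\dots,Y_{j-1})\le4\log K.\]
Given $Y_0,\dots,Y_{j-1}$, list the values of $Y_j$ of conditional probability at least $1/m$. There are at most $m$ of them. By Markov's inequality, $Y_j$ is missing from the list with probability at most $4\log K/\log m$, and the same holds for every later $Y_i$. So the expected number of distinct values among $Y_j,\dots,Y_{j+L}$ is at most $m+4(L+1)\log K/\log m$.

Counting each value at its last occurrence, we see that this expectation is at least $(L+1)\Pr(Y_0\notin\{Y_1,\dots,Y_L\})$. It remains to choose first $m$ and then $L$ large.
\end{proof}

Consider an infinite standard system $(u_1,v_1,u_2,v_2,\dots)$. Let $\omega_n$ be its initial segment of genus $n$, spanning $W_n$. Let $c$ be a simple loop to its left which forms a system with it. We call $c$ \emph{invisible} for a relation $\equiv$ if
\[P_c(\gamma)\omega_n\equiv\omega_n\qquad\text{for all $n$ and all }\gamma\in\hp(W_n).\]

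\begin{lemma}\label{transport}
Almost surely, if $(cu_1,v_1,\dots,u_n,v_n)\equiv\omega_n$ for all $n$, then $c$ is invisible.
\end{lemma}

\begin{proof}
Picture the hole at a point of $\partial W_n$ to the left of the base point, and base the pushing loops there. In this proof they may have either orientation. As $T_c$ fixes $\omega_n$, we may regard them as elements of $\pi_1(W_n)$. Let $Z(\gamma)$ be the event that $P_c(\gamma)\omega_n\equiv\omega_n$ for all $n$.

Suppose that $\gamma$ is simple, and that $\tau$ is a standard system of genus $k$ in $W_n$ which meets $\gamma$ exactly once, on its first loop. Then $P_c(\gamma)$ replaces this loop by a parallel one running on the other side of the hole, and fixes the rest of $\tau$. Together with $\tau$, the new loop forms a system, whose pattern is determined up to exchanging the two parallel loops. Hence the probability
\[\beta_k=\mu\{P_c(\gamma)\tau\equiv\tau\}\]
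depends only on $k$. The numbers $\beta_k$ decrease to a limit $\beta$. If $\gamma$ is simple and non-separating in $W_n$, we can choose such a $\tau$ spanning $W_n$. By \eqref{words}, it follows that $\mu(Z(\gamma))=\beta$.

Next let $(\gamma,\gamma')$ be a system of pushing loops whose initial ends are adjacent. Then $\delta=\gamma^{-1}\gamma'$ is simple and $(\gamma,\delta)$ is a system. Cutting $W_n$ along $\gamma$ and $\delta$ leaves a connected surface of genus at least $n-2$. So for every $k$, and $n$ large, there is a $\tau$ of genus $k$ as above which misses $\delta$. Since $P_c(\gamma')\tau=P_c(\gamma)\tau$, both $Z(\gamma)$ and $Z(\gamma')$ lie in one event of probability $\beta_k$. Letting $k\to\infty$, we obtain
\begin{equation}\label{same}
Z(\gamma)=Z(\gamma')\quad\text{up to a null set}.
\end{equation}

Let $\gamma_1,\gamma_2,\dots$ be the system of pushing loops dual to $u_1,v_1,\dots$, so that each crosses exactly one of these loops, once. The first $2n$ of them generate $\pi_1(W_n)$. With the appropriate orientation of $\gamma_1$, the hypothesis of the lemma is the event $Z=Z(\gamma_1)$.

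Given distinct $\gamma,\gamma'$ among the $\gamma_i^{\pm1}$, extend the system formed by their underlying loops by two loops $\eta,\eta'$. Place the initial end of $\eta$ next to that of $\gamma$, the initial end of $\eta'$ next to that of $\gamma'$, and both terminal ends on the far right. Applying \eqref{same} to $(\gamma,\eta)$, $(\eta,\eta')$ and $(\eta',\gamma')$ shows that every $Z(\gamma_i^{\pm1})$ equals $Z$ up to a null set. Finally, the definitions give
\[P_c(\gamma)Z(\gamma^{-1})=Z(\gamma),\qquad Z(\gamma)\cap P_c(\gamma)Z(\delta)\subset Z(\gamma\delta).\]
By the first formula, $Z$ is invariant under the $P_c(\gamma_i)$ up to null sets. By the second and induction on word length, $Z\subset Z(\gamma)$ up to a null set for every $\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $L=L(K,1/20)$, $\epsilon=1/(40L^2)$, $M=L(K,\epsilon)$ and $D_0=((2M)!)^2$. Label the standard generators of $F$ as
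\[a_1,b_1,\dots,a_{2L-1},b_{2L-1},u_0,v_0,u_1,v_1,\dots\]
Invisibility will refer to $(u_1,v_1,\dots)$.

\medskip\noindent\emph{Finding an invisible handle.} Let $(c_1,\dots,c_L)$ be either $(a_1,\dots,a_L)$ or $(b_L,\dots,b_{2L-1})$. The loops $w_i=c_{i+1}\cdots c_Lu_0$, for $0\le i\le L$, are nested and linked with $v_0$. Suppose that $i<j$ and
\begin{equation}\label{twins}
(w_i,v_0,\omega_k)\equiv(w_j,v_0,\omega_k)\quad\text{for all }k.
\end{equation}
Lemma \ref{transport}, applied to the standard system $(w_j,v_0,u_1,v_1,\dots)$, shows that $c_{i+1}\cdots c_j$ is then almost surely invisible.

The events in \eqref{twins} decrease with $k$. So by Lemma \ref{recurrence}, with probability at least $19/20$, condition \eqref{twins} holds for $j=L$ and some $i$. Likewise it holds for $i=0$ and some $j$ with probability at least $19/20$. Use the first statement for the $a_i$ and the second for the $b_j$. With probability at least $9/10$, both loops are invisible in one of the $L^2$ linked pairs
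\[h=(a_i\cdots a_L,\ b_L\cdots b_j).\]

\medskip\noindent\emph{Bounding its orbits.} Let $\tau=(u_{M+1},v_{M+1},\dots,u_{M+n},v_{M+n})$. All pieces of genus $n$ are equivalent, so we may assume that $\tau$ spans $W$. Fix one of the pairs $h$ and one of its loops $c$. Let $W^+$ be the piece spanned by $(h,\tau)$, and put
\[H_c=\{\gamma\in\hp(W)\mid P_c(\gamma)\in\Lambda_\equiv(W^+)\}.\]
We claim that, with probability at least $1-2\epsilon$, either $c$ is not invisible or $H_c$ has index at most $2M$.

Let $B$ be the event that $(h,\tau)\equiv(u_l,v_l,\tau)$ for some $1\le l\le M$. Lemma \ref{recurrence} gives $\mu(P_c(\gamma)B)=\mu(B)\ge1-\epsilon$ for all $\gamma\in\hp(W)$. Suppose that $c$ is invisible for $\equiv$. If $\equiv$ belongs to $P_c(\gamma)B$, then for some $l$
\[P_c(\gamma)(h,\tau)\equiv P_c(\gamma)(u_l,v_l,\tau)\equiv(u_l,v_l,\tau).\]
The elements $\gamma$ for which this happens thus lie in at most $M$ right cosets of $H_c$.

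Let $(\xi_k)$ be a lazy simple random walk on $\hp(W)$. The probability that $\xi_k$ lies in a given coset tends to the reciprocal of the index, or to $0$ if the index is infinite. So if the index exceeds $2M$, the probability that $\equiv$ lies outside $P_c(\xi_k)B$ is eventually at least $1/2$. The $\mu$-integral of this probability over $\Omega$ is at most $\epsilon$, and Fatou's lemma proves the claim.

\medskip\noindent\emph{Conclusion.} With probability at least $9/10-4L^2\epsilon=4/5$, there is an $h$ for which both groups $H_c$ have index at most $2M$. We apply (E3) in $W^+$, and then (E2) and \eqref{words}. This shows that $\Lambda_\equiv(W)$ contains $E(N)$ for some $N\lhd\hp(W)$ of index at most $D_0$.

There are finitely many such $N$ and each $E(N)$ is finitely generated, so this last event is open and closed. If the proposition failed for some $n$ along a sequence $g\to\infty$, then a limit $\mu$ would give the event probability at most $3/4$, a contradiction.
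\end{proof}

To pass from a piece to the whole surface we use random subproducts, an idea of Babai--Luks--Seress \cite{BLS}.

\begin{lemma}\label{growth}
Let $U$ be a surface with one boundary component and $V\subset U$ a piece of genus $k$ containing the base point. Suppose that $\hp(U)$ acts transitively on a finite set with more than $m$ points, and let $y$ be one of them. Choose an action uniformly in the finite $\Gamma(U)$-orbit of the given one. Then the $\hp(V)$-orbit of $y$ has at most $m$ points with probability at most $\eta(k,m)$, where $\eta(k,m)\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Take a standard system $(a_1,b_1,\dots)$ spanning $U$ whose first $k$ pairs span $V$. Let $V_i$ be spanned by the first $i$ pairs and let $O_i$ be the $\hp(V_i)$-orbit of $y$. Condition on the action of $\hp(V_i)$; the conditional law is invariant under $\Gamma(V_i^c)$. Suppose that $|O_i|\le m$. The stabilizer of the set $O_i$ is a proper subgroup containing $\hp(V_i)$, so it defines a proper subgroup $R$ of $\pi_1(V_i^c)$.

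Suppose that some $a_j$ with $j>i$ lies outside $R$, and take the first one. Two products $a_{i+1}^{e_{i+1}}a_{i+2}^{e_{i+2}}\cdots$, with exponents in $\{0,1\}$, which differ only in $e_j$ cannot both lie in $R$. If all the $a_j$ lie in $R$, the same argument applies to the $b_j$. So at least a quarter of the non-empty products of the two kinds lie outside $R$.

All these products belong to the $\Gamma(V_i^c)$-orbit of $a_{i+1}$. Hence $a_{i+1}\notin R$, and so $|O_{i+1}|>|O_i|$, with conditional probability at least $1/4$. We can take for $\eta(k,m)$ the probability of fewer than $m$ successes in $k$ independent trials with success probability $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $X=\Gamma(S)/\Lambda$. Put $m=D_0(K^3)^2$ and $\theta=\frac12m^{-2m-2}$, and choose $n\ge3m^2$ with $2\eta(n-1,m)<\theta$. Let $g$ be large and let $W$ be a piece of genus $n$. Divide $W^c$, by an arc starting on the cutting arc of $W$, into subsurfaces $U_1,U_2$ of genus at least $g/3$.

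Apply Proposition \ref{local}, with constant $K^3$, to the actions of $\Gamma(W\cup U_1)$ and $\Gamma(W\cup U_2)$ on $X$, and intersect the two normal subgroups obtained. For at least half of the points $x$ we get $N\lhd\hp(W)$ of index at most $m$ such that
\[E(N)x\subset\Gamma(U_1)x\cap\Gamma(U_2)x.\]
Given $f_1,f_2\in E(N)$, write $f_ix=k_ix$ with $k_i\in\Gamma(U_i)$. The groups $\Gamma(W)$, $\Gamma(U_1)$ and $\Gamma(U_2)$ commute with one another, so
\[f_1f_2x=k_2k_1x=k_1k_2x=f_2f_1x.\]
Since $E(N)$ is perfect, it fixes $x$.

By Lemma \ref{null} there is therefore a single handle $h=(a,b)$ in $W$, with complement $V$ in $W$, such that for a proportion at least $\theta$ of the points $x$
\[|P_a(\hp(V))x|\le m\quad\text{and}\quad|P_b(\hp(V))x|\le m.\]
Fix $c\in\{a,b\}$. We have $fP_c(\gamma)f^{-1}=P_c(f\gamma)$ for $f\in\Gamma(h^c)$. So Lemma \ref{growth}, with $U=h^c$, applies on each $\Gamma(h^c)$-orbit in $X$. It shows that the proportion of points with
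\[|P_c(\hp(V))x|\le m<|P_c(\hp(h^c))x|\]
is at most $\eta(n-1,m)$. By the choice of $n$, there is a point $x$ whose orbits under $P_a(\hp(h^c))$ and $P_b(\hp(h^c))$ both have at most $m$ points.

By (E3), the stabilizer of $x$ contains $E(N)$ for some $N\lhd\hp(S)$ of index at most $D=(m!)^2$. By (E1) the same is true of its conjugate $\Lambda$. Proposition \ref{level} finishes the proof.
\end{proof}

\section{The least degree}\label{sec:minimal}

We are ready to complete the proof of the main theorem.

\begin{named}{Theorem \ref{main}}
For every $g\ge2$ we have $d(g)\le\min\{p(g),60\}^{2g}$. For all sufficiently large $g$, the degree $d(g)$ equals $p(g)^{2g}$ if $p(g)<60$, and is given by \eqref{A5} if $p(g)>60$.
\end{named}

\begin{proof}
The first claim was proved in Section \ref{sec:examples}. There we also found, for large $g$, liftable covers of both degrees in the second claim. Since \eqref{A5} is asymptotic to $60^{2g}/720$, it remains to show that $d(g)$ is at least the smaller of the two.

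By Lemma \ref{criterion}, a liftable cover of degree $d(g)$ gives a proper subgroup $\Lambda<\Gamma(S)$ of index $d(g)\le3600^g$ with $\Pi\Lambda=\Gamma(S)$. By Theorem \ref{structure}, $\Lambda$ preserves a proper normal subgroup $N\lhd\hp(S)$ whose index is bounded independently of $g$. Choose a simple quotient $Q$ of $\hp(S)/N$, and replace $N$ by the intersection of all the normal subgroups containing it with quotient $Q$. Then $N$ is still $\Lambda$-invariant, $G=\hp(S)/N$ is a power of $Q$, and
\[\Gamma(S)N=\Pi N,\qquad d(g)\ge|\Gamma(S)N|.\]

Suppose first that $Q$ is cyclic of prime order $\ell$. Let $A\subset\Hom(\hp(S),\BF_\ell)$ be the annihilator of $N$. Since $\Pi$ acts trivially on $H^1(S;\BF_\ell)$, the subspace $A\cap H^1(S;\BF_\ell)$ is invariant under $\Gamma(S)$. Its dimension is bounded and the symplectic representation is irreducible, so it vanishes for large $g$. This means that $N\in\CO_\ell$. By Lemma \ref{spin}, $\ell$ does not divide $2g-2$, and $d(g)\ge\ell^{2g}\ge p(g)^{2g}$.

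Suppose now that $Q$ is non-abelian. Then $G$ is perfect with trivial centre, so $N$ is the kernel of an epimorphism $\rho:\pi_1(S)\to G$. There are finitely many possibilities for $G$. Hence Lemma \ref{count} applies for large $g$, and $|\Gamma(S)N|$ is at least a fixed positive multiple of $|G|^{2g}$. As $d(g)\le60^{2g}$, this forces $G=A_5$.

If $\rho(\partial S)$ were trivial, then $\rho$ would factor through $\pi$. The group $\Pi$, and with it $\Gamma(S)$, would then fix $N$, contrary to Lemma \ref{count}. So the invariant of $\rho$ is non-central, and $|\Gamma(S)N|$ is at least \eqref{A5}.
\end{proof}

\begin{remark}
For a cover of degree $d(g)$, equality holds above, so $\Lambda=\Stab(N)$ and $N$ lies in a specified $\Pi$-orbit. For large $g$ the liftable cover of least degree is therefore unique.
\end{remark}

Two points remain open. The compactness arguments above give no explicit genus from which the formula for $d(g)$ holds. Also, our exact lower bound concerns injections obtained by lifting. For arbitrary injections, Corollary \ref{genus} shows that the growth is exponential but does not determine its rate.

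\begin{question}
Is $h(g)=d(g)(g-1)+1$ for all large $g$?
\end{question}

\end{document}
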